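\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\CD}{\mathscr{C}(\cD)}
\newcommand{\CzD}{\mathscr{C}_0(\cD)}
\newcommand{\MD}{\mathscr{M}(\cD)}
\newcommand{\PD}{\mathscr{P}(\cD)}
\newcommand{\PnD}{\mathscr{P}^n(\cD)}
\newcommand{\genLn}{\mathbf{L}^n}

\begin{document}

\title[A short proof of the stationary Fleming--Viot CLT]{A short proof of the Central Limit Theorem for stationary Fleming--Viot particle systems in finite spaces}
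\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leli\`evre, Pillaud-Vivien and Reygner showed that the stationary empirical measure of a Fleming--Viot particle system, driven by an irreducible finite Markov chain, has Gaussian fluctuations around the quasistationary distribution. We prove their theorem by applying the generator to two explicit test functions. The first is a ratio of quadratic forms, on which the nonlinear part of the drift acts trivially, and it bounds the variance. The second is a complex exponential, and it gives a scalar linear differential equation for the characteristic function. Beyond calculus and linear algebra, only the Perron--Frobenius Theorem and L\'evy's Continuity Theorem are needed. The Law of Large Numbers and a rate $n^{-1/2}$ for the characteristic function are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

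\subsection{Quasistationary distribution}
Consider a Markov chain $(\mathrm{x}_t)_{t\geq0}$ on a finite set $\cE$, which moves according to a stochastic matrix $(p(x,y))_{x,y\in\cE}$ at the times of a Poisson process of rate one. Fix a nonempty set $\cD\subset\cE$, and call $\tau_\cD$ the first time at which the chain is outside $\cD$. A \emph{quasistationary distribution} (QSD) is an initial law $\pi$ on $\cD$ under which the law of $\mathrm{x}_t$ given $\{\tau_\cD>t\}$ is $\pi$ at all times. If $(p(x,y))_{x,y\in\cD}$ is irreducible, there is exactly one QSD \citep{DarSen67}.

\subsection{Fleming--Viot particle system}
The QSD can be approximated by running $n\geq2$ copies of the chain, which interact only through the following rule: a copy that would leave $\cD$ takes instead the position of another copy, chosen uniformly. This is the \emph{Fleming--Viot particle system}. Write $\eta^n_\infty$ for its empirical measure at equilibrium. \citet{AssFerGro11} showed that $\eta^n_\infty$ converges to $\pi$, and \citet{LelPilRey18} showed that $\sqrt n(\eta^n_\infty-\pi)$ is asymptotically Gaussian, with an explicit covariance. The purpose of this note is to give a short and self-contained proof of the second result, which is Theorem~\ref{theo:CLT} below.

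\section{Notation and main result}

\subsection{Functions and measures}
The real functions, signed measures and probability measures on $\cD$ form the sets $\CD$, $\MD$ and $\PD$. For $f\in\CD$ and $\rho\in\MD$ we put
\[
\langle\rho,f\rangle:=\sum_{x\in\cD}\rho(x)f(x),\qquad \|f\|:=\max_{x\in\cD}|f(x)|,\qquad \|\rho\|:=\sum_{x\in\cD}|\rho(x)|.
\]
A star denotes the adjoint for this bracket, $I$ the identity, $\mathbf 1$ the constant function equal to one, and $\delta_x$ the Dirac mass at $x$.

\subsection{Quasistationary distribution}
Let $P_\cD$ be the matrix $(p(x,y))_{x,y\in\cD}$, acting on $\CD$, and let $q:=\mathbf 1-P_\cD\mathbf 1$ be the exit rate, so that $0\leq q\leq 1$. Our only hypothesis is the following.
\begin{itemize}
\item[(Irr)] $P_\cD$ is irreducible.
\end{itemize}
If $\cD$ is a single point, then $\eta^n_\infty=\pi$ and there is nothing to prove, so we take $\cD$ to have at least two points. The next statement is contained in \citet[Theorem~1.5]{Sen06}.

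\begin{proposition}[Perron--Frobenius Theorem]\label{prop:PF}
The spectral radius of $P_\cD$, written $1-\lambda$, is an algebraically simple eigenvalue. There exist $\pi\in\PD$ and $h\in\CD$, both positive at every point, such that
\[
P_\cD^*\pi=(1-\lambda)\pi,\qquad P_\cD h=(1-\lambda)h.
\]
\end{proposition}

We normalise $h$ by $\|h\|=1$. The chain killed at time $\tau_\cD$ has semigroup $Q_t:=\ee^{t(P_\cD-I)}$, and $Q_t^*\pi=\ee^{-\lambda t}\pi$, so $\pi$ is the QSD. Moreover $\langle\pi,q\rangle=1-\langle P_\cD^*\pi,\mathbf 1\rangle=\lambda$. We set
\[
\CzD:=\{f\in\CD:\langle\pi,f\rangle=0\},\qquad \Var_\pi(f):=\langle\pi,f^2\rangle-\langle\pi,f\rangle^2.
\]

\subsection{Fleming--Viot particle system}
The empirical measure of the $n$ particles is a Markov chain on the finite set $\PnD$ of those $\eta\in\PD$ for which $n\eta$ is integer-valued. Its generator is
\begin{equation}\label{eq:gen}
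\genLn\phi(\eta):=\sum_{x,y}n\eta(x)\Big(p(x,y)+q(x)\frac{n\eta(y)}{n-1}\Big)\Delta^{x,y}\phi(\eta),
\end{equation}
where
\[
\Delta^{x,y}\phi(\eta):=\phi\Big(\eta+\frac{\delta_y-\delta_x}{n}\Big)-\phi(\eta).
\]
Sums and maxima over $x,y$ range over $\cD^2$. When they involve $\Delta^{x,y}\phi(\eta)$, the pairs with $\eta(x)=0$, whose rate vanishes, are omitted.

By (Irr), this chain is irreducible. We let $\eta^n_\infty$ follow its stationary law, and we shall use nothing about $\eta^n_\infty$ except that
\begin{equation}\label{eq:stat}
\Exp[\genLn\phi(\eta^n_\infty)]=0\qquad\text{for every }\phi:\PnD\to\mathbb C.
\end{equation}

\subsection{Statement of the main result}
From now on, $C$ denotes a finite constant which depends only on $P_\cD$ and may change from line to line.

\begin{theorem}[CLT for $\eta^n_\infty$]\label{theo:CLT}
As $n\to+\infty$, the law of the fluctuation field $\xi^n:=\sqrt n(\eta^n_\infty-\pi)$ tends to the centered Gaussian law on $\MD$ whose covariance operator $K:\CD\to\MD$ is determined by $K\mathbf 1=0$ and
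\begin{equation}\label{eq:K}
\langle Kf,f\rangle=\Var_\pi(f)+2\lambda\int_0^{+\infty}\ee^{2\lambda t}\,\Var_\pi(Q_tf)\,\dd t,\qquad f\in\CzD.
\end{equation}
More precisely, for all $n\geq2$ and $f\in\CzD$,
\begin{equation}\label{eq:rate}
\Big|\Exp\big[\ee^{\ii\langle\xi^n,f\rangle}\big]-\ee^{-\langle Kf,f\rangle/2}\Big|\leq\frac{C}{\sqrt n}\big(\|f\|+\|f\|^3\big).
\end{equation}
\end{theorem}

The convergence and the formula~\eqref{eq:K} are Theorem~2.4 of \citet{LelPilRey18}. Their proof of tightness combines a matrix Lyapunov equation, which is effective only near $\pi$, with the Law of Large Numbers of \citet{AssFerGro11}. They then prove convergence of the rescaled generators, construct a limiting diffusion, and identify the limit points of $\xi^n$ through the uniqueness of its stationary law.

Other approaches go through finite times. Central Limit Theorems at a fixed time are due to \citet{DelMic03} and \citet{CerDelGuyRou20}. Time-uniform $L^p$ bounds of order $n^{-1/2}$ were obtained with martingale methods by \citet{Rou06}, and by \citet{CloCor22} for Moran models which include~\eqref{eq:gen} up to the factor $n/(n-1)$. The latter authors also prove a fixed-time CLT and compute the long-time limit of its variance. In particular, we do not claim the variance bound of Lemma~\ref{lem:var} as a new result.

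The problem also belongs to the theory of density-dependent chains near a stable equilibrium; see \citet{Nor75} and \citet{Kur76} for early work. In that setting, \citet{Yin15} obtains a stationary mean square error of order $1/n$ from the Poisson equation of the limiting nonlinear flow, whose solution is controlled by perturbation estimates on that flow. \citet{GruDel23} deduce from such a moment bound a Gaussian approximation in Wasserstein distance, using Stein's method and regularity estimates for a multidimensional Stein equation.

\subsection{Sketch of the proof and outline of the article}
Section~\ref{s:prelim} shows that the limiting drift of the empirical measure at $\eta$ is a linear function of $\eta$ plus a scalar multiple of $\eta$. The second term does not act on functions which are homogeneous of degree zero. In Section~\ref{s:tight}, we therefore divide a quadratic Lyapunov function of the linear part by $\langle\eta,h\rangle^2$. The ratio is a Lyapunov function on the whole of $\PD$, and~\eqref{eq:stat} bounds $\Exp[\|\xi^n\|^2]$ at once. In Section~\ref{s:gauss}, we apply~\eqref{eq:stat} to a complex exponential and integrate a scalar differential equation, which gives~\eqref{eq:rate}. The proof thus requires no prior Law of Large Numbers, no finite-time limit theorem, no estimate on a nonlinear flow, no limiting diffusion and no regularity theory for a Stein equation.

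The ingredients have precedents. Section~\ref{s:tight} follows the Poisson equation principle of \citet{Yin15}; what we add is a choice of source term for which the solution is an explicit rational function. Normalisations by the right eigenfunction appear, for other purposes, in \citet{Tou23} and \citet{DelGerJas26}. Test functions are transported by the killed semigroup as in \citet{DelMic03} and \citet{Rou06}. Section~\ref{s:gauss} is a Fourier form of the generator approach of \citet{Bar90}, in the spirit of \citet{Tik80}. The computations of Section~\ref{s:prelim} have counterparts in \citet{LelPilRey18}, and are done here in full.

\section{Drift and variance of the jumps}\label{s:prelim}

\subsection{Spectral estimate}
Put $B:=P_\cD-(1-\lambda)I$, so that $Bh=0$ and $B^*\pi=0$. For $f\in\CzD$ and $t\geq0$, write
\[
f_t:=\ee^{tB}f=\ee^{\lambda t}Q_tf.
\]

\begin{proposition}[Exponential decay]\label{prop:decay}
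There is $\kappa>0$ such that $f_t\in\CzD$ and $\|f_t\|\leq C\ee^{-\kappa t}\|f\|$ for all $f\in\CzD$ and $t\geq0$.
\end{proposition}
\begin{proof}
We have $\CD=\R h\oplus\CzD$, and $B$ preserves both summands. As $0$ is an algebraically simple eigenvalue of $B$, the eigenvalues of $B$ on $\CzD$ are of the form $\sigma-(1-\lambda)$ with $|\sigma|\leq1-\lambda$ and $\sigma\neq1-\lambda$. Their real parts are negative, and the Jordan form gives the bound.
\end{proof}

Since $\ee^{2\lambda t}\Var_\pi(Q_tf)=\langle\pi,f_t^2\rangle$, the right-hand side of~\eqref{eq:K} is a finite, nonnegative quadratic form on $\CzD$. Hence $K$ is well defined.

\subsection{The law of a jump}
For $\eta\in\PD$, define
\[
r_\eta(x,y):=\eta(x)\big(p(x,y)+q(x)\eta(y)\big).
\]
This is a probability measure on $\cD^2$, with marginals
\begin{equation}\label{eq:marg}
\sum_{y}r_\eta(\cdot,y)=\eta,\qquad \sum_x r_\eta(x,\cdot)=P_\cD^*\eta+\langle\eta,q\rangle\eta.
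\end{equation}
Replacing the two occurrences of $\eta$ in $r_\eta$ by $\pi$, one after the other, gives
\begin{equation}\label{eq:lip}
\sum_{x,y}|r_\eta(x,y)-r_\pi(x,y)|\leq2\|\eta-\pi\|.
\end{equation}
The rates in~\eqref{eq:gen} equal $nr_\eta(x,y)+\frac{n}{n-1}\eta(x)q(x)\eta(y)$, and the second terms add up to at most $2$. Hence, for $\eta\in\PnD$,
\begin{equation}\label{eq:split}
\Big|\genLn\phi(\eta)-n\sum_{x,y}r_\eta(x,y)\Delta^{x,y}\phi(\eta)\Big|\leq2\max_{x,y}|\Delta^{x,y}\phi(\eta)|.
\end{equation}
Finally, for $g\in\CD$, let
\[
\Gamma(g):=\sum_{x,y}r_\pi(x,y)\big(g(y)-g(x)\big)^2\geq0.
\]

\begin{lemma}[Two identities]\label{lem:iden}
For all $\eta\in\PD$ and $f\in\CzD$,
\begin{gather}
b(\eta):=\sum_{x,y}r_\eta(x,y)(\delta_y-\delta_x)=B^*\eta+\langle\eta-\pi,q\rangle\eta,\label{eq:drift}\\
\int_0^{+\infty}\Gamma(f_t)\,\dd t=\langle Kf,f\rangle.\label{eq:GammaK}
\end{gather}
\end{lemma}
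\begin{proof}
To get~\eqref{eq:drift}, subtract the first marginal in~\eqref{eq:marg} from the second and use $\langle\pi,q\rangle=\lambda$. Both marginals of $r_\pi$ equal $\pi$, so expanding the square gives, for $g\in\CzD$,
\[
\Gamma(g)=2\langle\pi,g^2\rangle-2\langle\pi,gP_\cD g\rangle-2\langle\pi,qg\rangle\langle\pi,g\rangle=2\lambda\langle\pi,g^2\rangle-2\langle\pi,gBg\rangle.
\]
Thus $\Gamma(f_t)=2\lambda\langle\pi,f_t^2\rangle-\frac{\dd}{\dd t}\langle\pi,f_t^2\rangle$. Integrating in $t$ and using Proposition~\ref{prop:decay} yields~\eqref{eq:GammaK}.
\end{proof}

\section{Second moment of the fluctuation field}\label{s:tight}

The first test function gives the following bound, which contains the Law of Large Numbers.

\begin{lemma}[Variance estimate]\label{lem:var}
For all $n\geq2$, $\Exp[\|\xi^n\|^2]\leq C$.
\end{lemma}
\begin{proof}
Fix $z\in\cD$, and let $f\in\CzD$ be the indicator function of $\{z\}$ minus $\pi(z)$, so that $\langle\eta,f\rangle=\eta(z)-\pi(z)$ for $\eta\in\PD$. Define
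\[
V(\rho):=\frac{1}{\langle\rho,h\rangle^2}\int_0^{+\infty}\langle\rho,f_t\rangle^2\,\dd t.
\]
By Proposition~\ref{prop:decay}, the integral is a finite quadratic form in $\rho\in\MD$. So $V$ is smooth on the open half-space $\{\langle\rho,h\rangle>0\}$, which contains $\PD$. Write $\partial_\zeta V$ for its derivative in the direction $\zeta\in\MD$.

\emph{Step~1.} Let $\eta\in\PD$. Since $V(c\eta)=V(\eta)$ for all $c>0$, we have $\partial_\eta V(\eta)=0$. By~\eqref{eq:drift}, it follows that $\partial_{b(\eta)}V(\eta)=\partial_{B^*\eta}V(\eta)$. The denominator of $V$ is constant in the direction $B^*\eta$, because $Bh=0$. As $Bf_t=\frac{\dd}{\dd t}f_t$ and $0<\langle\eta,h\rangle\leq1$, we obtain
\begin{equation}\label{eq:lyap}
\partial_{b(\eta)}V(\eta)=\frac{1}{\langle\eta,h\rangle^2}\int_0^{+\infty}2\langle\eta,f_t\rangle\langle\eta,Bf_t\rangle\,\dd t=-\frac{\langle\eta,f\rangle^2}{\langle\eta,h\rangle^2}\leq-\langle\eta,f\rangle^2.
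\end{equation}

\emph{Step~2.} The first and second derivatives of $V$ are bounded on the compact convex set $\PD$. For $\eta\in\PnD$ with $\eta(x)>0$, Taylor's formula therefore gives
\[
|\Delta^{x,y}V(\eta)|\leq\frac Cn,\qquad \big|n\Delta^{x,y}V(\eta)-\partial_{\delta_y-\delta_x}V(\eta)\big|\leq\frac Cn.
\]
With~\eqref{eq:split} and~\eqref{eq:lyap}, this yields
\[
\genLn V(\eta)\leq\partial_{b(\eta)}V(\eta)+\frac Cn\leq-\big(\eta(z)-\pi(z)\big)^2+\frac Cn.
\]
By~\eqref{eq:stat}, $\Exp[\xi^n(z)^2]\leq C$. Summing over $z$ and using the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\section{Asymptotic normality of the fluctuation field}\label{s:gauss}

\subsection{The exponential test function}
The second test function gives an approximate identity for the characteristic function of $\xi^n$.

\begin{lemma}[Stationarity in Fourier form]\label{lem:fourier}
For all $n\geq2$ and $g\in\CzD$,
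\[
\Big|\Exp\Big[\Big(\ii\langle\xi^n,Bg\rangle-\tfrac12\Gamma(g)\Big)\ee^{\ii\langle\xi^n,g\rangle}\Big]\Big|\leq\frac{C}{\sqrt n}\big(\|g\|+\|g\|^3\big).
\]
\end{lemma}
\begin{proof}
For $\eta\in\PnD$, write $\xi:=\sqrt n(\eta-\pi)$ and $\phi(\eta):=\ee^{\ii\langle\xi,g\rangle}$. With $u_{xy}:=g(y)-g(x)$, we have $|u_{xy}|\leq2\|g\|$ and
\[
\Delta^{x,y}\phi(\eta)=\phi(\eta)\big(\ee^{\ii u_{xy}/\sqrt n}-1\big).
\]
Insert this in~\eqref{eq:split}. The inequalities $|\ee^{\ii s}-1|\leq|s|$ and $|\ee^{\ii s}-1-\ii s+s^2/2|\leq|s|^3/6$, valid for real $s$, give
\[
\bigg|\frac{\genLn\phi(\eta)}{\phi(\eta)}-\ii\sqrt n\,\langle b(\eta),g\rangle+\frac12\sum_{x,y}r_\eta(x,y)u_{xy}^2\bigg|\leq\frac{4\|g\|+2\|g\|^3}{\sqrt n}.
\]
Since $\langle\pi,g\rangle=\langle\pi,Bg\rangle=0$, we deduce from~\eqref{eq:drift} that
\[
\sqrt n\,\langle b(\eta),g\rangle=\langle\xi,Bg\rangle+\frac{\langle\xi,q\rangle\langle\xi,g\rangle}{\sqrt n},
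\]
while~\eqref{eq:lip} shows that
\[
\Big|\sum_{x,y}r_\eta(x,y)u_{xy}^2-\Gamma(g)\Big|\leq\frac{8\|g\|^2\|\xi\|}{\sqrt n}.
\]
As $|\phi|=1$ and $\|q\|\leq1$, the last three displays imply
\begin{multline*}
\Big|\genLn\phi(\eta)-\Big(\ii\langle\xi,Bg\rangle-\tfrac12\Gamma(g)\Big)\phi(\eta)\Big|\\
\leq\frac{4\|g\|+2\|g\|^3+\|g\|\|\xi\|^2+4\|g\|^2\|\xi\|}{\sqrt n}\leq\frac{4}{\sqrt n}\big(\|g\|+\|g\|^3\big)\big(1+\|\xi\|^2\big).
\end{multline*}
Take the expectation at $\eta=\eta^n_\infty$, and apply~\eqref{eq:stat} and Lemma~\ref{lem:var}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:CLT}}
It remains to integrate Lemma~\ref{lem:fourier} along $(f_t)_{t\geq0}$.

\begin{proof}[Proof of Theorem~\ref{theo:CLT}]
Fix $n\geq2$ and $f\in\CzD$, and set
\[
F(t):=\exp\Big(-\frac12\int_0^t\Gamma(f_s)\,\dd s\Big)\,\Exp\big[\ee^{\ii\langle\xi^n,f_t\rangle}\big].
\]
The expectation is a finite sum. Since $f_t\to0$, the identity~\eqref{eq:GammaK} gives
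\[
F(0)=\Exp\big[\ee^{\ii\langle\xi^n,f\rangle}\big],\qquad \lim_{t\to+\infty}F(t)=\ee^{-\langle Kf,f\rangle/2}.
\]
Moreover,
\[
F'(t)=\exp\Big(-\frac12\int_0^t\Gamma(f_s)\,\dd s\Big)\,\Exp\Big[\Big(\ii\langle\xi^n,Bf_t\rangle-\tfrac12\Gamma(f_t)\Big)\ee^{\ii\langle\xi^n,f_t\rangle}\Big].
\]
The first factor is at most $1$. By Lemma~\ref{lem:fourier} with $g=f_t$, and Proposition~\ref{prop:decay},
\[
|F'(t)|\leq\frac{C}{\sqrt n}\big(\|f\|+\|f\|^3\big)\ee^{-\kappa t}.
\]
Integration over $[0,+\infty)$ proves~\eqref{eq:rate}.

Neither $\langle\xi^n,f\rangle$ nor $\langle Kf,f\rangle$ changes when a constant is added to $f$. Hence $\Exp[\ee^{\ii\langle\xi^n,f\rangle}]\to\ee^{-\langle Kf,f\rangle/2}$ for every $f\in\CD$, and L\'evy's Continuity Theorem in the finite-dimensional space $\MD$ gives the convergence in law.
\end{proof}

\end{document}
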